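# A Kadets–Snobar Theorem for Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest possible order of growth, in the degree, of the projection constant of a space of polynomials. If $X$ is any real or complex Banach space of dimension $n\ge3$, the $d$-homogeneous polynomials on $X$ have projection constant at most $4\binom{n+d-2}{d}^{1/2}$. Up to the factor $4$, this is the Kadets–Snobar bound with one variable removed. For $n=2$ the bound is $1+\frac12+\dots+\frac1{d+1}$. The same estimates hold on arbitrary compact sets. In particular, on every compact subset of the plane there is a projection of norm at most $1+\log(d+1)$ onto the complex polynomials of degree at most $d$. The resulting orders $d^{(n-2)/2}$ and $\log d$ are attained by every real norm of class $C^2$. For every smooth strongly pseudoconvex complex norm, the projection constants instead converge to the Ryll–Wojtaszczyk limit $2^{n-1}$. No symmetry is assumed.

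## Introduction

The projection constant $\boldsymbol\lambda(S)$ of a finite-dimensional Banach space $S$ is the least $C$ such that every Banach space containing $S$ projects onto it with norm at most $C$. Kadets and Snobar proved that $\boldsymbol\lambda(S)\le\sqrt{\dim S}$. Let $\mathcal P_d(X)$ be the space of $d$-homogeneous polynomials on an $n$-dimensional Banach space $X$, with the supremum norm on the unit ball. Their theorem gives
$$\boldsymbol\lambda(\mathcal P_d(X))\le\binom{n+d-1}{d}^{1/2},$$
which has order $d^{(n-1)/2}$ for fixed $n$.

Defant, Galicer, Mansilla, Mastyło, Muro and Zadunaisky [3] compute such constants when a compact group acts transitively on a norming subset of the sphere of $X$. In their examples, the Kadets–Snobar bound has the correct order for fixed $d$ and $n\to\infty$. For fixed $n$ and $d\to\infty$, the Hilbertian results recalled in [3, §2.2] are much smaller:
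$$\boldsymbol\lambda(\mathcal P_d(\ell_2^n(\mathbb R)))\asymp\begin{cases}\log d,&n=2,\\ d^{(n-2)/2},&n\ge3,\end{cases}\qquad\quad \boldsymbol\lambda(\mathcal P_d(\ell_2^n(\mathbb C)))\longrightarrow2^{n-1}.$$
The last limit is due to Ryll and Wojtaszczyk [12].

All these computations rest on averaging over a group. We ask how much of this behaviour comes from symmetry, and how much holds for polynomials on any space.

**The universal bound.** Our main result, Theorem 1.5, shows that real Euclidean space has the worst possible order of growth. For every real or complex $n$-dimensional $X$ and every $d$,
$$\boldsymbol\lambda(\mathcal P_d(X))\le\begin{cases}1+\frac12+\dots+\frac1{d+1},&n=2,\\[4pt] 4\binom{n+d-2}{d}^{1/2},&n\ge3.\end{cases}$$

The unit ball may be replaced by any compact set. Thus, for every compact $K\subset\mathbb C$, there is a linear method of approximation by polynomials of degree at most $d$ whose error is at most $2+\log(d+1)$ times the best possible error. On the circle, the Lozinski–Kharshiladze theorem shows that projections of norm $\frac4{\pi^2}\log d+O(1)$ are optimal. The order is therefore sharp.

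**Smooth norms in high degree.** Theorem 2.1 shows that the bound is attained, up to a constant depending on $X$, by every real norm of class $C^2$. This determines the order for the real spaces $\ell_p^n$ and the real Schatten classes when $2\le p<\infty$. Theorem 2.5 shows that the limit $2^{n-1}$ holds for all smooth strongly pseudoconvex complex norms.

**Earlier work.** To our knowledge, no improvement of the Kadets–Snobar exponent was known for general $X$ or general $K$. The estimates in [4] for $\ell_p$ and Lorentz spaces hold up to factors exponential in $d$, so they do not address this question. In the plane, Faber expansions approximate holomorphic functions with a loss $O(\log d)$ on domains of bounded rotation, while the bound in [9] for general continua is a power of $d$. For the real Euclidean ball, see [13].

**A note on the method.** A minimax argument replaces the invariant measure by an unknown probability measure. We then show that the reproducing kernel of $\mathcal P_d$ is localized for *every* measure. The only property of polynomials that this uses is that products of degrees $d$ and $k$ span a space of small dimension.

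Three ingredients of the upper bound are classical:

- Lemma 1.1 is a form of an estimate of König and Tomczak-Jaegermann [8].
- Lemma 1.3 is the balanced position of [2, 6].
- Lemma 1.4 uses the trace–rank inequality behind Welch's bound [15]. Inequalities of this kind were applied to maximal projection constants in [5, 8].

The lower bound adapts the construction of Gaussian beams and Tian's peak sections [14].

## 1. Projection constants on arbitrary compact sets

### 1.1. Projections and kernels

Let $K$ be compact and let $S\subset C(K)$ be finite-dimensional. Then $\boldsymbol\lambda(S)$ is the least norm of a projection $\Pi:C(K)\to S$; see [16, III.B.5]. By the Riesz and Radon–Nikodym theorems, each such projection has the form
$$\Pi f(x)=\int\mathbf h(x,y)f(y)\,d\nu(y),\qquad \mathbf h(\cdot,y)\in S,\qquad \|\Pi\|=\max_x\int|\mathbf h(x,y)|\,d\nu(y),\tag{1.1}$$
with $\nu$ a finite positive measure.

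By (1.1), complexifying a real projection preserves its norm. Conversely, the real part of a projection onto a complexified space projects onto its real form. A real space $S$ and its complexification in $C(K;\mathbb C)$ therefore have the same projection constant. From now on, all function spaces are complex.

For a probability measure $\mu$, put
$$\mathbf k_\mu(x,y)=\sum_jf_j(x)\overline{f_j(y)},$$
where $(f_j)$ is an orthonormal basis of the image of $S$ in $L_2(\mu)$.

**Lemma 1.1.** *With the supremum taken over all probability measures on $K$,*
$$\boldsymbol\lambda(S)\le\sup_\mu\iint|\mathbf k_\mu|\,d\mu\,d\mu .$$

*Proof.* The function $\Lambda(\Pi,\mu)=\int\|\Pi^*\delta_x\|\,d\mu(x)$ is convex in the projection $\Pi$. It is affine and weak-star continuous in $\mu$, because $\Pi$ has finite rank. Since $\|\Pi\|=\max_\mu\Lambda(\Pi,\mu)$, the minimax theorem gives $\mu_0$ such that $\Lambda(\Pi,\mu_0)\ge\boldsymbol\lambda(S)$ for all $\Pi$.

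Choose a probability measure $\mu_1$ for which $S\to L_2(\mu_1)$ is injective, and put $\mu=(1-\varepsilon)\mu_0+\varepsilon\mu_1$. If $\Pi$ is the $L_2(\mu)$-orthogonal projection onto $S$, then
$$(1-\varepsilon)\boldsymbol\lambda(S)\le\Lambda(\Pi,\mu)=\iint|\mathbf k_\mu|\,d\mu\,d\mu.$$
Let $\varepsilon\to0$. ∎

### 1.2. Localization of reproducing kernels

Let $Z\subset\mathbb C^n$ be an irreducible algebraic cone of positive dimension. The main case is $Z=\mathbb C^n$. For a set $K\subset Z$, let $\mathcal P_k(K)$ be the space of restrictions to $K$ of $k$-homogeneous polynomials, and put
$$D_k=\dim\mathcal P_k(Z).$$
Fix $d\ge1$. Below, $\mathbf k_\mu$ is always the kernel of $\mathcal P_d$.

**Theorem 1.2.** *For every compactly supported probability measure $\mu$ on $Z$, every $k\ge0$ and every $t>0$,*
$$\iint\min(|\mathbf k_\mu|,t)^2\,d\mu\,d\mu\le\frac{t^2}{D_k}+D_d\Big(1-\frac{D_d}{D_{d+k}}\Big).$$

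The proof uses two lemmas. Call $\mu$ *diffuse* if $\mu\{q=0\}=0$ for every homogeneous polynomial $q$ that does not vanish identically on $Z$. We write $|\cdot|$ for Euclidean norms.

**Lemma 1.3.** *If $\mu$ is diffuse, then $\mathcal P_k(Z)$ has a basis $q=(q_1,\dots,q_r)$, $r=D_k$, for which $\mathbf e=q/|q|$ satisfies $\int\mathbf e\,\mathbf e^*\,d\mu=I/r$. Consequently,*
$$\kappa(x,y):=|\langle\mathbf e(x),\mathbf e(y)\rangle|^2$$
*satisfies $0\le\kappa\le1$ and $\iint\kappa\,d\mu\,d\mu=1/D_k$.*

*Proof.* Start with any basis. By diffuseness and compactness of the unit sphere, there is $0<\delta<1$ such that
$$\mu\{|\langle\mathbf e,\xi\rangle|<\delta\}\le\frac1{2r}\qquad\text{for all unit vectors }\xi.$$
Let $B\in SL_r(\mathbb C)$. Then $|B\mathbf e|\ge\|B\|^{1-r}$ almost everywhere, and $|B\mathbf e|\ge\delta\|B\|$ outside a set of measure at most $1/(2r)$. Hence
$$\int\log|B\mathbf e|\,d\mu\ge\log\delta+\tfrac12\log\|B\|.$$
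The integral therefore attains its minimum. After changing the basis, we may assume that it does so at $B=I$.

Differentiating along $\exp(tT)$ gives $\int\langle T\mathbf e,\mathbf e\rangle\,d\mu=0$ for every traceless Hermitian $T$. Thus $\int\mathbf e\,\mathbf e^*\,d\mu=I/r$. The double integral of $\kappa$ is the trace of the square of this matrix. ∎

**Lemma 1.4.** *With $\mu$ and $\kappa$ as in Lemma 1.3,*
$$\iint|\mathbf k_\mu|^2\kappa\,d\mu\,d\mu\ge\frac{D_d^2}{D_{d+k}}.$$

*Proof.* Consider the operator on $L_2(\mu)$ with kernel
$$\mathbf k_\mu(x,y)\langle\mathbf e(x),\mathbf e(y)\rangle=\sum_{i,j}\frac{(q_if_j)(x)}{|q(x)|}\,\frac{\overline{(q_if_j)(y)}}{|q(y)|}.$$
It is positive, and its trace is $\int\mathbf k_\mu(x,x)\,d\mu=D_d$. Its range lies in $|q|^{-1}\mathcal P_{d+k}(Z)$, so its rank is at most $D_{d+k}$. The integral in the statement is the sum of the squares of its eigenvalues. The Cauchy–Schwarz inequality gives the result. ∎

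*Proof of Theorem 1.2.* Suppose first that $\mu$ is diffuse. Integrate the inequality
$$\min(|\mathbf k_\mu|,t)^2\le t^2\kappa+|\mathbf k_\mu|^2(1-\kappa).$$
The assertion follows from the two lemmas and $\iint|\mathbf k_\mu|^2=D_d$.

Next suppose that $\mathcal P_d(Z)\to L_2(\mu)$ is injective. Regular points are dense in $Z$, and volume measure near a regular point is diffuse. Thus $\mu$ is a weak-star limit of diffuse probability measures supported in a fixed compact set. Their Gram matrices on $\mathcal P_d(Z)$ converge to an invertible matrix. Their kernels therefore converge uniformly on compact sets, and the inequality passes to the limit.

Finally, suppose that this map has a null space of dimension $l>0$. Choose $l$ points of $Z$ whose evaluations are linearly independent on the null space. They lie outside $\operatorname{supp}\mu$. Add equal masses of total size $\varepsilon$ at these points to $(1-\varepsilon)\mu$.

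The new measure falls under the preceding case. The image of $\mathcal P_d(Z)$ in its $L_2$-space is the orthogonal sum of the old image and all functions on the new points. Its kernel on $(\operatorname{supp}\mu)^2$ is therefore $(1-\varepsilon)^{-1}\mathbf k_\mu$. Let $\varepsilon\to0$. ∎

### 1.3. The universal bound

**Theorem 1.5.** *Let $K\subset\mathbb C^n$ be compact and let $d\ge1$. Then*
$$\boldsymbol\lambda(\mathcal P_d(K))\le\begin{cases}1+\frac12+\dots+\frac1{d+1},&n=2,\\[4pt] 4\binom{n+d-2}{d}^{1/2},&n\ge3.\end{cases}$$
*In particular, these bounds hold for $\mathcal P_d(X)$ whenever $X$ is a real or complex $n$-dimensional Banach space.*

*Proof.* Fix a probability measure $\mu$ on $K$, and let $J(t)$ be the left side of Theorem 1.2. The identity $a=\frac12\int_0^\infty\min(a,t)^2t^{-2}\,dt$ gives
$$\iint|\mathbf k_\mu|\,d\mu\,d\mu=\frac12\int_0^\infty J(t)\,\frac{dt}{t^2}.\tag{1.2}$$
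Take $Z=\mathbb C^n$ and $m=n-1$. Then $D_j=\binom{j+m}m$, and
$$a_j:=\frac1{D_j}-\frac1{D_{j+1}}=\frac{m}{(j+m+1)D_j}=\frac{m\cdot m!}{(j+1)\cdots(j+m+1)}.$$
Theorem 1.2 reads
$$J(t)\le\sum_{j<k}D_d^2a_{d+j}+\sum_{j\ge k}t^2a_j.$$
This also holds for $k=\infty$, since $J\le D_d$. The ratio $a_{d+j}/a_j$ increases with $j$, so a suitable $k\le\infty$ gives
$$J(t)\le\sum_{j\ge0}\min\big(t^2a_j,\ D_d^2a_{d+j}\big).$$
Integrate term by term in (1.2) and apply Lemma 1.1. We obtain
$$\boldsymbol\lambda(\mathcal P_d(K))\le D_d\sum_{j\ge0}\sqrt{a_ja_{d+j}}.\tag{1.3}$$

If $m=1$, then $\sqrt{a_ja_{d+j}}\le\frac1{(j+1)(j+d+2)}$. The right side of (1.3) is then at most
$$\sum_{j\ge0}\Big(\frac1{j+1}-\frac1{j+d+2}\Big)=1+\frac12+\dots+\frac1{d+1}.$$

If $m\ge2$, use $D_d^2a_{d+j}\le D_d^2a_d\le\binom{n+d-2}d$. For $j\ge1$, the number $a_j$ is nonincreasing in $m$, so
$$\sqrt{a_j}\le\frac2{\sqrt{(j+1)(j+2)(j+3)}}\le\frac2{\sqrt{j+1}}-\frac2{\sqrt{j+3}}.$$
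Hence $\sum_{j\ge0}\sqrt{a_j}\le1+\frac2{\sqrt2}+\frac2{\sqrt3}<4$. ∎

**Corollary 1.6.** *Let $K\subset\mathbb C^m$ be compact, let $w\ge0$ be continuous on $K$, and let $S=\{wp:\deg p\le d\}\subset C(K)$. Then $\boldsymbol\lambda(S)\le1+\log(d+1)$ if $m=1$, and $\boldsymbol\lambda(S)\le4\binom{m+d-1}d^{1/2}$ if $m\ge2$.*

*Proof.* Apply Theorem 1.5 to $\{w(z)^{1/d}(1,z):z\in K\}\subset\mathbb C^{m+1}$. ∎

On algebraic sets, the exponent depends only on the intrinsic dimension.

**Corollary 1.7.** *Let $Z$ be an irreducible algebraic cone of dimension $m+1$. For every compact $K\subset Z$, the constant $\boldsymbol\lambda(\mathcal P_d(K))$ is at most $C_Z\log(d+1)$ if $m=1$, and at most $C_Zd^{(m-1)/2}$ if $m\ge2$.*

*Proof.* Put $M=d^{m-1}$. For large $k$, the function $D_k$ is a polynomial of degree $m$. Theorem 1.2 therefore gives
$$J(t)\le C_Z\big(t^2k^{-m}+kM\big)\qquad(k\ge1).$$
For $t\ge\sqrt M$, optimizing in $k$ yields $J(t)\le C_ZM(t^2/M)^{1/(m+1)}$. Insert this and $J(t)\le\min(t^2,D_d)$ into (1.2), and apply Lemma 1.1. ∎

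## 2. Projection constants in high degree

We now fix $X$ and let $d\to\infty$. Constants may depend on $X$.

### 2.1. Real norms

**Theorem 2.1.** *Let $X=(\mathbb R^n,\|\cdot\|)$, $n\ge2$, where the norm is of class $C^2$ away from the origin. Then*
$$\boldsymbol\lambda(\mathcal P_d(X))\asymp\begin{cases}\log d,&n=2,\\ d^{(n-2)/2},&n\ge3.\end{cases}$$

The upper bound is Theorem 1.5. For the lower bound, we construct substitutes for the Euclidean polynomials $(x_1+ix_2)^d$, which concentrate within distance $d^{-1/2}$ of a plane. The proof is completed in §2.1.3.

#### 2.1.1. A plurisubharmonic extension of the norm

Put $\varphi=\log\|\cdot\|$. For $z=x+iy\ne0$, define
$$V(z)=\frac1\pi\int_{\mathbb R}\frac{\varphi(x+ty)}{1+t^2}\,dt=\log2+\frac1{2\pi}\int_0^{2\pi}\varphi\big(\operatorname{Re}(e^{i\theta}z)\big)\,d\theta .$$
For $n=2$, this is Baran's formula for Siciak's homogeneous extremal function [1].

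The two expressions show that $V=\varphi$ on $\mathbb R^n\setminus\{0\}$ and that $V(\tau z)=V(z)+\log|\tau|$ for $\tau\in\mathbb C\setminus\{0\}$. If $x,y$ are independent, then $\zeta\mapsto V(x+\zeta y)$ on the upper half-plane is the Poisson integral of $\varphi(x+ty)$.

For $x\ne0$, put
$$F(x,y)=\frac1\pi\int_0^\infty\frac{\varphi(x+ty)+\varphi(x-ty)-2\varphi(x)}{t^2}\,dt.$$
For a two-dimensional subspace $E\subset\mathbb R^n$, let $A_E$ be the mean of the Hessian $D^2\varphi$ over the Euclidean unit circle of $E$. Call $E$ *curved* if $A_E$ is positive definite on $E^\perp$. For $n=2$ this condition is vacuous.

**Lemma 2.2.**

1. *$V$ is locally Lipschitz, $F$ is continuous, and, locally uniformly in $x\ne0$,*
$$V(x+iy)=\varphi(x)+F(x,y)+O(|y|^2).\tag{2.1}$$
2. *$F(x,\cdot)$ is a seminorm with kernel $\mathbb Rx$.*
3. *$V$ is plurisubharmonic on $\mathbb C^n\setminus\{0\}$.*
4. *The curved planes form a nonempty open set.*

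*Proof.* (1) For $|y|=1$,
$$V(x+i\varepsilon y)-\varphi(x)=\frac\varepsilon\pi\int_0^\infty\frac{\varphi(x+ty)+\varphi(x-ty)-2\varphi(x)}{\varepsilon^2+t^2}\,dt.$$
The numerator is $O(t^2)$ near zero. Elsewhere it has at most logarithmic singularities and logarithmic growth. This proves (2.1). Since $V$ is $C^2$ off the cone $\mathbb C\cdot\mathbb R^n$, the continuity of $V$ and $F$ follows.

To bound the gradient off this cone, we may assume by homogeneity that $x\perp y$ and $0<|y|\le|x|=1$. Differentiate the first formula for $V$. The derivative in $x$ is bounded. So is the derivative in $y$, because
$$|\nabla\varphi(x+ty)-\nabla\varphi(x-ty)|\le C\min\big(t|y|,(t|y|)^{-1}\big)\qquad(t>0).$$
Thus $|\nabla V(z)|\le C/|z|$, and $V$ is locally Lipschitz.

(2) Applying (1) to $(1+i\varepsilon c)(x+i\varepsilon y)$ shows that $F(x,y+cx)=F(x,y)$ for real $c$. We may therefore assume that $\|x\|=1$ and that $y$ lies in the tangent hyperplane to the unit ball $B$ at $x$. Then $\varphi(x+ty)\ge0$ for all $t$.

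For $\rho>1$, let $\gamma_\rho$ be the gauge of the convex body $\rho B-x$. For $t>0$, we have $\|x+ty\|>\rho$ exactly when $t\gamma_\rho(y)>1$. Fubini's theorem gives
$$F(x,y)=\frac1\pi\int_1^\infty\big(\gamma_\rho(y)+\gamma_\rho(-y)\big)\frac{d\rho}\rho.$$
This is a norm on the tangent hyperplane.

(3) If $x,y$ are independent, the Hessian of $F(x,\cdot)$ at $y$ is
$$A(x,y)=\frac1\pi\int_{\mathbb R}D^2\varphi(x+ty)\,dt.$$
It is nonnegative by (2). Since $x+ty=\operatorname{Re}((1-it)z)$, the Levi matrix of $V$ at $z=x+iy$ is $\frac14A(x,y)$.

It remains to check the submean inequality at a real point $x$. If $\xi\notin\mathbb Cx$, then (1) and (2) show that the mean of $V(x+\zeta\xi)$ over $|\zeta|=\varepsilon$ is $V(x)+c\varepsilon+o(\varepsilon)$ with $c>0$. If $\xi\in\mathbb Cx$, the function is harmonic near $\zeta=0$.

(4) Fix a Euclidean unit vector $x$, and let $y$ minimize $F(x,\cdot)$ over the Euclidean unit sphere of $x^\perp$. The function $F(x,\cdot)-F(x,y)|\cdot|$ on $x^\perp$ has a minimum at $y$. Hence $A(x,y)\ge F(x,y)I$ on $\{x,y\}^\perp$.

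The substitution $t=\tan\theta$ shows that $A(x,y)=A_E$ for $E=\operatorname{span}\{x,y\}$. So this plane is curved. Openness follows from continuity of $A_E$. ∎

#### 2.1.2. Polynomials concentrated near a plane

Fix a curved plane $E$. In this subsection, constants may also depend on $E$. Choose orthonormal coordinates in which $E=\mathbb R^2\times\{0\}$. For $z=(z_1,z_2,z')$, put $z_\pm=z_1\pm iz_2$ and use the projective coordinates
$$s=z_-/z_+\in\mathbb C,\qquad u=z'/z_+\in\mathbb C^{n-2}.$$
When $n=2$, the variable $u$ is absent. The function
$$U(s,u)=V(z)-\log|z_+|$$
is Lipschitz and plurisubharmonic on $\mathbb C^{n-1}$, and
$$U=\tfrac12\log(1+|s|^2+|u|^2)+O(1).\tag{2.2}$$
A $d$-homogeneous polynomial $P$ corresponds to the polynomial $p=P/z_+^d$ of degree at most $d$ in $(s,u)$, and $|P|e^{-dV}=|p|e^{-dU}$.

The real point $(\cos\theta,\sin\theta,v)$ has coordinates $(e^{-2i\theta},e^{-i\theta}v)$. For $a\in\mathbb C^{n-2}$, consider the disc
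$$\mathcal D_a=\{(s,a+\bar as):|s|\le1\}.$$
Its boundary consists of the real points with $v=2\operatorname{Re}(ae^{i\theta})$, which lie in one real plane. The disc is half of the complexified projective line of that plane. Hence $U$ is harmonic on its interior.

**Lemma 2.3.** *There are $c,r>0$ with the following property. For all large $d$, with $N=\lceil d^{3/4}\rceil$, there is a polynomial $H^{(d)}(s,u)$ such that $G^{(d)}=U-\operatorname{Re}H^{(d)}$ satisfies*
$$|G^{(d)}(s,0)|\le1/d\qquad(|s|\le1),\tag{2.3}$$
*and, on $\Omega=\{|s|\le1+1/N,\ |u|\le r\}$,*
$$G^{(d)}(s,u)\ge c\big(|u|^2+(|s|-1)_+\big)-1/d.\tag{2.4}$$

*Proof. Step 1: a holomorphic phase.* Uniformly in $\theta$,
$$\varphi(\cos\theta,\sin\theta,v)=\varphi_0(\theta)+\varphi_1(\theta)\cdot v+\tfrac12\varphi_2(\theta)[v,v]+o(|v|^2).$$
Here $\varphi_j\in C^{2-j}$ and $\varphi_j(\theta+\pi)=(-1)^j\varphi_j(\theta)$. The mean $\bar\varphi_2$ of $\varphi_2$ is positive definite, since $E$ is curved.

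Fourier expansion gives holomorphic functions $H_0,H_1$ on the unit disc with
$$\operatorname{Re}H_0(e^{-2i\theta})=\varphi_0(\theta),\qquad\operatorname{Re}\big(e^{-i\theta}H_1(e^{-2i\theta})\big)=\varphi_1(\theta).$$
By Privalov's theorem, $H_0'$ and $H_1$ are Hölder continuous of order $3/4$ on the closed disc. By Fejér's theorem, there is a polynomial $H_2$ with symmetric matrix values such that $\operatorname{Re}(e^{-2i\theta}H_2(e^{-2i\theta}))$ is as close to $\varphi_2-\bar\varphi_2$ as we wish. Put
$$H=H_0(s)+H_1(s)\cdot u+\tfrac12H_2(s)[u,u],\qquad G=U-\operatorname{Re}H.$$

For a suitable $H_2$, there are $c_0,r_0>0$ such that $G\ge c_0|v|^2$ at real points with $|v|\le2r_0$. Also $G=0$ at real points with $v=0$.

Call $\mathcal D_a$ *admissible* if $|a|\le r_0$. On such a disc, $G$ is harmonic and $|u|^2$ is subharmonic. Therefore
$$G=0\ \text{ on }\mathcal D_0,\qquad G\ge c_0|u|^2\ \text{ on admissible discs}.\tag{2.5}$$

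*Step 2: approximation.* Define $H^{(d)}$ by replacing $H_0,H_1$ by their de la Vallée Poussin means $H_0^{(d)},H_1^{(d)}$ of order $N$. Jackson's theorem gives, on the closed unit disc,
$$|H_0-H_0^{(d)}|\le CN^{-7/4},\qquad|(H_0-H_0^{(d)})'|+|H_1-H_1^{(d)}|\le CN^{-3/4}.$$
The functions $(H_0^{(d)})'$ and $H_1^{(d)}$ have uniformly bounded $3/4$-Hölder norms on the unit disc. By Bernstein's inequalities, their derivatives are $O(N^{1/4})$ on $|s|\le1+1/N$. Their Hölder norms therefore remain bounded on this larger disc.

For $|s|\le1$ we obtain
$$|H-H^{(d)}|\le\tfrac12c_0|u|^2+CN^{-3/2},$$
and $N^{-3/2}=o(1/d)$. With (2.5), this proves (2.3). It also proves (2.4) on admissible discs, and in particular at all real points close to $E$.

*Step 3: the remaining points.* Let $\eta>0$ be small. The equation $u=a+\bar as$ is solved by
$$a=\frac{u-s\bar u}{1-|s|^2}.$$
Thus admissible discs cover $\{|s|\le1-\eta,\ |u|\le r\}$ if $r\le\eta$ is small enough.

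For large $d$, every other point of $\Omega$ is represented by a vector $x+iy$ with
$$|x|=1,\qquad y\perp x,\qquad|x'|+|y|=O(\eta),$$
where $x'$ is the component of $x$ in $E^\perp$. Let $x_0$ be the point of the unit circle of $E$ nearest to $x$. Regard $G$ and $G^{(d)}$ as $0$-homogeneous functions of $z$. From (2.1) and the Hölder bounds,
$$G^{(d)}(x+iy)=G^{(d)}(x)+f(x_0,y)+O\big(|y|^{3/4}|x'|\big)+o(|y|),\tag{2.6}$$
uniformly as $\eta\to0$ and $d\to\infty$. Here
$$f(x_0,y)=F(x_0,y)-L(x_0,y),$$
where $L$ is continuous, linear in $y$, and determined by $H_0'$, $H_1$ and $\log|z_+|$ at $x_0$. The $O$-term comes from the increment of $H_1^{(d)}$. The same expansion holds for $G$ where $|s|\le1$.

Let $y_0\in E$ be the unit vector perpendicular to $x_0$ for which $x_0+i\varepsilon y_0$ has $|s|<1$ when $\varepsilon>0$. By (2.5), $f(x_0,y_0)=0$. Hence
$$f(x_0,-y_0)=2F(x_0,y_0)>0.$$

Now let $y\perp x_0$ with $y\notin E$. For small $\delta>0$, the half-plane $x_0+\zeta(y_0+\delta y)$, $\operatorname{Im}\zeta>0$, represents an admissible disc with $a\ne0$. There $G$ is positive and harmonic, and it vanishes at $x_0$. Hopf's lemma and the sublinearity of $f(x_0,\cdot)$ give
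$$0<f(x_0,y_0+\delta y)\le\delta f(x_0,y).$$
So $f(x_0,\cdot)$ is positive at every unit vector perpendicular to $x_0$, except $y_0$.

Return to a point $x+iy$ with $y\ne0$. There is $\beta>0$, independent of $\eta$, such that the point lies on an admissible disc whenever $\eta$ is small and $|y/|y|-y_0|\le\beta$. Indeed, the oriented plane spanned by $x,y$ is then close to the one spanned by $x_0,y_0$.

In the remaining case, compactness gives $f(x_0,y)\ge c_\beta|y|$ for small $\eta$. We also have
$$G^{(d)}(x)\ge\tfrac12c_0|x'|^2-1/d,\qquad C|y|^{3/4}|x'|\le\tfrac14c_0|x'|^2+C'|y|^{3/2}.$$
For small $\eta$ and large $d$, (2.6) therefore yields
$$G^{(d)}(x+iy)\ge c'\big(|x'|^2+|y|\big)-1/d.$$
Since $|u|^2+(|s|-1)_+\le C(|x'|^2+|y|)$, this proves (2.4). ∎

Choose a smooth function $0\le\chi\le1$ supported in $\Omega$, equal to $1$ on $\{|s|\le1+\frac1{2N},\ |u|\le\frac r2\}$, and satisfying $|\nabla\chi|\le CN$.

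**Lemma 2.4.** *For large $d$ and $0\le j\le N$, there is a polynomial $p_j$ of degree at most $d$ such that*
$$\big|p_j-\chi s^je^{dH^{(d)}}\big|\le d^{-n}e^{dU}\qquad\text{on }\mathbb C^{n-1}.$$

*Proof.* Let $g=s^je^{dH^{(d)}}\bar\partial\chi$. Since $|s|^j\le e$ on $\Omega$, estimate (2.4) gives
$$|g|\le\exp(-c'd^{1/4})e^{dU}.$$

We use Hörmander's theorem [7, Theorem 4.4.2]. If $\psi$ is plurisubharmonic on $\mathbb C^{n-1}$ and $\bar\partial g=0$, then $\bar\partial w=g$ has a solution with
$$\int|w|^2e^{-\psi}(1+|\zeta|^2)^{-2}\le\int|g|^2e^{-\psi}.$$
Take $\psi=2(d-2)U$. By (2.2),
$$\int|w|^2e^{-2dU}\le C\exp(-2c'd^{1/4}).$$

On the ball $B$ of radius $1/d$ about any point $\zeta$, the standard interior estimate for $\bar\partial$ reads
$$|w(\zeta)|\le C\Big(d^{n-1}\|w\|_{L_2(B)}+d^{-1}\sup_B|g|\Big).$$
The function $dU$ has bounded oscillation on $B$. Hence $|w|\le d^{-n}e^{dU}$ for large $d$.

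The function $p_j=\chi s^je^{dH^{(d)}}-w$ is entire and is $O(|\zeta|^d)$ at infinity. It is therefore a polynomial of degree at most $d$. ∎

#### 2.1.3. Projection constants

*Proof of Theorem 2.1.* Suppose first that $n\ge3$. Let $\Sigma$ be the Euclidean unit sphere. Denote the uniform probability measures on $\Sigma$ and $E\cap\Sigma$ by $\sigma$ and $\sigma_E$. The complexification of $\mathcal P_d(X)$ is isometric to
$$S=\{Pe^{-d\varphi}:P\text{ is $d$-homogeneous}\}\subset C(\Sigma).$$
Let $\Pi$ be a projection onto $S$, written as in (1.1).

For a curved plane $E$, define a functional on $S$ by
$$\ell_E(Pe^{-d\varphi})=p(0,0)e^{-dU(0,0)}.$$
For $x,y\in\Sigma$, put $\rho(x,y)=(1-\langle x,y\rangle^2)^{1/2}$. Comparison with $|\sin\theta|$ shows that
$$\int\log\rho(x,y)\,d\sigma_E(x)\ge-\log2.$$
Since $U$ is harmonic on $\mathcal D_0$, Jensen's inequality gives, for all $g\in S$ and $y\in\Sigma$,
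$$|\ell_E(g)|\le\exp\int\log|g|\,d\sigma_E\le2^{n-2}\int|g(x)|\rho(x,y)^{n-2}\,d\sigma_E(x).\tag{2.7}$$

Let $b\in S$ correspond to $p_0$. Lemmas 2.3 and 2.4 give, for large $d$,
$$|\ell_E(b)|\ge\tfrac14,\qquad|b(y)|\le W(E,y):=3e^{-cd\operatorname{dist}(y,E)^2}+d^{-n}.$$
Apply $\ell_E$ to the identity $b=\Pi b$, and use (2.7) with $g=\mathbf h(\cdot,y)$. We obtain
$$2^{-n}\le\iint|\mathbf h(x,y)|\,\rho(x,y)^{n-2}\,W(E,y)\,d\sigma_E(x)\,d\nu(y).\tag{2.8}$$

Here $c$ and the threshold for $d$ depend on $E$. By Lemma 2.2(4) and countable subadditivity, a single choice of them works for a set of planes of positive outer measure. Fix this choice, and integrate the right side of (2.8) over the Grassmannian.

The pair $(E,x)$ can be generated by first choosing $x\in\Sigma$ uniformly and then setting $E=\operatorname{span}\{x,\xi\}$, where $\xi$ is a uniform unit vector in $x^\perp$. Then
$$\operatorname{dist}(y,E)=\rho(x,y)\sin\vartheta,$$
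where $\vartheta$ has density proportional to $\sin^{n-3}\vartheta$ on $[0,\pi]$. Consequently,
$$\rho(x,y)^{n-2}\,\mathbb E_\xi W(E,y)\le Cd^{-(n-2)/2}.$$
It follows that, for some $c'>0$ independent of $d$,
$$c'\le Cd^{-(n-2)/2}\iint|\mathbf h(x,y)|\,d\nu(y)\,d\sigma(x)\le Cd^{-(n-2)/2}\|\Pi\|.$$
This is the required lower bound.

Now let $n=2$. By (2.3), the complexification of $\mathcal P_d(X)$ is $e^2$-isomorphic to
$$S'=\{pe^{-dH^{(d)}}:\deg p\le d\}\subset C(\mathbb T).$$
This space lies in the disc algebra. By Lemma 2.4, each of $1,s,\dots,s^N$ is within $3d^{-2}$ of it.

Let $\Pi$ be a minimal projection onto $S'$, so that $\|\Pi\|\le\sqrt{d+1}$. As in Faber's classical argument, average $\Pi$ over rotations. This gives a Fourier multiplier $(m_j)$ of norm at most $\|\Pi\|$. We have $m_j=0$ for $j<0$ and, for large $d$, $|m_j|\ge\frac12$ for $0\le j\le N$. The F. and M. Riesz theorem and Hardy's inequality yield
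$$\pi\|\Pi\|\ge\sum_{j\ge0}\frac{|m_j|}{j+1}\ge\frac12\log N.$$
Since $N\ge d^{3/4}$, the proof is complete. ∎

### 2.2. Complex norms

Theorem 1.5 also has the optimal order among complex Banach spaces. For $X=\ell_2^n(\mathbb R)$, the function $e^V$ is the Lie norm on $\mathbb C^n$, that is, the nuclear norm of the real matrix $(x,y)$. The Poisson inequality gives $|P|\le\|P\|e^{dV}$. Thus the polynomial space of the Lie norm is the complexification of $\mathcal P_d(\ell_2^n(\mathbb R))$.

Smoothness and positive curvature lead to a different answer.

**Theorem 2.5.** *Let $X=(\mathbb C^n,\|\cdot\|)$, $n\ge2$, where $\|\cdot\|^2$ is $C^\infty$ and strictly plurisubharmonic away from the origin. Then*
$$\lim_{d\to\infty}\boldsymbol\lambda(\mathcal P_d(X))=2^{n-1}.$$

*Proof.* Put $m=n-1$. The form $\omega=\frac i{2\pi}\partial\bar\partial\log\|z\|^2$ is a Kähler form on $\mathbb{CP}^m$, and $dv=\omega^m/m!$ has total mass $1/m!$. Write $|P|([z])=|P(z)|/\|z\|^d$.

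About each point there are holomorphic coordinates $\zeta$ and a trivialization in which
$$|P|=|p(\zeta)|\exp\Big(-d\big(\tfrac\pi2|\zeta|^2+O(|\zeta|^3)\big)\Big),\qquad dv=(1+O(|\zeta|))\,d\zeta.\tag{2.9}$$
Here $p$ is holomorphic, $d\zeta$ is Lebesgue measure, and the errors are uniform in the centre.

Let $B_d$ be the reproducing kernel of $\mathcal P_d$ for $dv$. We use two standard facts about it [10, Chapter 4; 11]:
$$|B_d(x,y)|\le Cd^me^{-c\sqrt d\operatorname{dist}(x,y)},\qquad d^{-m}|B_d(0,\zeta/\sqrt d)|\longrightarrow e^{-\pi|\zeta|^2/2}.$$
The limit is uniform in the centre and locally uniform in $\zeta$. The norm of the orthogonal projection from the continuous functions on the sphere of $X$ is therefore
$$\sup_x\int|B_d(x,y)|\,dv(y)\longrightarrow\int_{\mathbb C^m}e^{-\pi|\zeta|^2/2}\,d\zeta=2^m.$$

For the lower bound, apply the submean inequality to $|p|$ in (2.9) on $|\zeta|\le d^{-2/5}$. Uniformly in $P$, it gives
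$$\|P\|\le(1+o(1))(d/2)^m\int|P|\,dv.$$
Let $\Pi$ be any projection, written as in (1.1). Taking its trace, we obtain
$$\binom{d+m}m=\int\mathbf h(y,y)\,d\nu(y)\le(1+o(1))\Big(\frac d2\Big)^m\iint|\mathbf h(x,y)|\,dv(x)\,d\nu(y).$$
The double integral is at most $\|\Pi\|/m!$. Since $\binom{d+m}m\sim d^m/m!$, we conclude that $\|\Pi\|\ge(1-o(1))2^m$. ∎

**Remark 2.6.** We do not know whether the lower bound in Theorem 2.1 holds for all real norms. Our proof does not cover $\ell_p^n(\mathbb R)$ for $p<2$ or $p=\infty$. We have also not determined the best constants in Theorem 1.5.
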